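\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Lt}{\otimes^{\mathbf{L}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{A direct construction of Quot spaces for Deligne-Mumford stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

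\begin{abstract}
Olsson and Starr showed that Quot functors on separated, locally
finitely-presented Deligne-Mumford stacks are algebraic spaces. We reprove
their theorem by writing down \'etale charts. The charts come from Chow's
lemma and Serre vanishing. Artin's criteria, Artin approximation and the
Grothendieck existence theorem are not used.
\end{abstract}

\maketitle
\tableofcontents

\section{Statement of results}

Fix an algebraic space $S$, a Deligne-Mumford stack $\cX$ which is separated
and locally of finite presentation over $S$, and a quasi-coherent sheaf $\cF$
on $\cX$ which is locally of finite presentation. For an $S$-scheme $T$, let
\[
Q(T)=Q(\cF/\cX/S)(T)
\]
consist of the quasi-coherent quotients $\cF_T\to\cG$ on
$\cX_T=\cX\times_ST$ such that $\cG$ is locally of finite presentation,
$T$-flat, and of proper support over $T$. Our purpose is to give a simpler
proof of the main theorem of Olsson and Starr \cite[theorem 1.1]{OS}.

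\begin{thm}\label{thm-main}
The functor $Q$ is an algebraic space, separated and locally of finite
presentation over $S$. When the support of $\cF$ is proper over $S$, the
valuative criterion for properness holds for $Q\to S$.
\end{thm}

\textbf{Remark:} The projective case is due to Grothendieck \cite{FGA}, and
the case of algebraic spaces to Artin \cite{Artin}. Neither is assumed here.
Later proofs, which also cover Artin stacks, were given by Olsson \cite{Ol},
Lieblich \cite{Li} and Hall \cite[corollary 8.2]{Hall}. Hall's is the most
streamlined that we know. Like the proof in \cite{OS}, each of these verifies
a version of Artin's criterion. Each therefore rests on Artin's approximation
and algebraization theorems, on a Grothendieck existence theorem for stacks,
and on an obstruction theory for sheaves on a non-flat stack. The proof below
needs none of the three. Outside the projective setting, the direct
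constructions known to us are for zero-dimensional families
\cite{RyH,Sk}. We do not treat the supplementary quasi-projectivity result
\cite[theorem 1.5]{OS}.

\medskip

\textbf{Remark:} The plan is Grothendieck's: describe a quotient by the
sections of bounded degree of its kernel. A coherent sheaf $\cB$ takes the
place of $\OO(n)$ (proposition~\ref{prop-key}). The module
$H^0(\cB\Lt\cG)$ commutes with base change but need not be locally free, so
there is no map to a Grassmannian. Instead we form a scheme $V$ of quotients
together with generators $s$ of the kernel. We choose a second system $\sigma$
of sections of the kernel over $V$, and show that the locus $s=\sigma$ is an
\'etale chart (proposition~\ref{prop-chart}). To our knowledge these two steps
are new. The sources of the others are indicated where they occur.

\medskip

Besides limit arguments and Serre's theorems on projective schemes, we use the
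following standard facts.

\begin{enumerate}
\item[(C)] \emph{Chow's lemma.} A separated Deligne-Mumford stack of finite
type over a noetherian ring receives a proper surjection from a
quasi-projective scheme. (Combine \cite[16.6]{LMB} with Chow's lemma for
schemes.)

\item[(P)] \emph{The projection formula.} If $f$ is a quasi-compact, separated
morphism of schemes and $K,K'$ are complexes with quasi-coherent cohomology,
then $Rf_*K\Lt K'\cong Rf_*(K\Lt Lf^*K')$ \cite[08EU]{SP}. The statement is
\'etale local on the target, so it also applies to morphisms of
Deligne-Mumford stacks which are representable by schemes.

\item[(H)] \emph{Hensel's lemma.} Let $O$ be a noetherian henselian local
ring. If an $O$-scheme of finite type is quasi-finite at a point of the closed
fiber, then its local ring there is finite over $O$. An open and closed subset
of the closed fiber of a projective $O$-scheme is cut out by an open and
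closed subscheme \cite[IV.18.5.11, IV.18.5.19]{EGA}.

\item[(F)] \emph{Flatness criteria.} If $I\subset R$ is a nilpotent ideal,
then $M$ is $R$-flat as soon as $M/IM$ is $R/I$-flat and $I\otimes M\to M$ is
injective. If $(O,\fm)\to O'$ is a local homomorphism of noetherian local
rings, then a map of finite $O'$-modules which has $O$-flat target and is
injective modulo $\fm$ is injective, with $O$-flat cokernel
\cite[22.3, 22.5]{Mat}. For a morphism of finite type of noetherian schemes,
the flat locus of a coherent sheaf is open \cite[IV.11.1.1]{EGA}.
\end{enumerate}

\section{Test sheaves}\label{sec-test}

We start with the usual reductions. The functor $Q$ is an \'etale sheaf, it
commutes with filtered colimits of rings, and its formation commutes with base
change on $S$. It is the directed union of the open subfunctors attached to
the quasi-compact open substacks of $\cX$, once $S$ is affine. So for the
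first assertion of theorem~\ref{thm-main} we may take $S$ affine and $\cX$
quasi-compact. We may then descend everything to a finitely generated ring
(\cite[IV.8, IV.11.2.6]{EGA}, \cite[appendix B]{RyN}).

Thus, from now on, $S=\Spec A$ with $A$ of finite type over $\ZZ$, the stack
$\cX$ is separated and of finite type over $A$, and $\cF$ is coherent. The
letter $R$ denotes an $A$-algebra of finite type. Its residue fields at
maximal ideals are finite. We regard a quasi-coherent sheaf on $\cX_R$ as a
quasi-coherent sheaf on $\cX$ with an action of $R$.

Choose
\[
u:U\to\cX,\qquad p:Z\to\cX,
\]
where $u$ is an \'etale surjection from an affine scheme and $p$ is as in (C).
Fix an embedding of $Z$ in a projective space over $A$. The diagonal of $\cX$
is finite. Hence $u$ is affine, $Z\times_\cX U\to Z\times_SU$ is finite, and
$\OO(1)$ is ample on the proper $U$-scheme $Z\times_\cX U$.

For quasi-coherent sheaves $\cB,\cN$ on $\cX$ put
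\[
h^i(\cB,\cN)=H^i(\cX,\cB\Lt_{\OO_\cX}\cN).
\]
There are long exact sequences in each variable. Applying (P) to $u$, we find
that for every $\OO(U)$-module $M$,
\begin{equation}\label{eq-aff}
h^i(u_*M,\cN)=0\quad(i>0),\qquad h^0(u_*\OO_U,\cN)=\cN(U).
\end{equation}
Applying it to $p$, we find that for every quasi-coherent $\cL$ on $Z$ with
$R^jp_*\cL=0$ for all $j>0$,
\begin{equation}\label{eq-proj}
h^i(p_*\cL,\cN)=H^i(Z,\cL\Lt Lp^*\cN).
\end{equation}

\begin{defn}
A \emph{test sheaf} is a coherent sheaf $\cB$ on $\cX$ having a finite
filtration with quotients of the form $p_*\cL$, where $\cL$ is coherent and
$R^jp_*\cL=0$ for $j>0$. A sheaf $\cN$ is \emph{$\cB$-acyclic} if
$h^i(\cB,\cN)=0$ for all $i>0$.
\end{defn}

Cohomology and base change \cite[III.7]{EGA} takes the following form.

\begin{lem}\label{lem-bc}
Let $\cB$ be a test sheaf, and let $\cG$ be a coherent sheaf on $\cX_R$ with
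proper support over $R$.
\begin{enumerate}
\item The $R$-modules $h^i(\cB,\cG)$ are finite.
\item Suppose $\cG$ is $R$-flat and $\cB$-acyclic. Then for every $R$-module
$M$ the sheaf $\cG\otimes_RM$ is $\cB$-acyclic, and
$h^0(\cB,\cG\otimes_RM)=h^0(\cB,\cG)\otimes_RM$.
\item Suppose $\cG$ is $R$-flat and $\cG/\fm\cG$ is $\cB$-acyclic for a
maximal ideal $\fm$. Then $\cG\otimes_RR_f$ is $\cB$-acyclic for some
$f\notin\fm$.
\end{enumerate}
\end{lem}

\begin{proof}
The cohomology sheaves of $\cL\Lt Lp^*\cG$ are coherent sheaves on $Z_R$ with
proper support, and they vanish in positive degrees. Quasi-coherent cohomology
on $Z$ has finite cohomological dimension and commutes with filtered colimits.
So \eqref{eq-proj} and induction along the filtration of $\cB$ give (1). They
also show that the functors $T^i(M)=h^i(\cB,\cG\otimes_RM)$ commute with
direct sums, and vanish identically for large $i$.

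Let $\cG$ be flat, so that the $T^i$ form a cohomological functor. If
$T^{i+1}=0$, then $T^i$ is right exact, and so $T^i(M)=T^i(R)\otimes_RM$.
Descending induction on $i$ now gives (2). It also gives (3), if at each step
we use Nakayama's lemma and localize $R$ so as to kill $T^i(R)$.
\end{proof}

\section{A vanishing theorem}\label{sec-van}

Throughout this section $\cF\to\cG$ is a surjection of coherent sheaves on
$\cX$, and $\cG$ has proper support over $A$. No flatness is assumed.

\begin{defn}
A test sheaf $\cB$ is \emph{adapted} to $\cF\to\cG$ if $\cG$ is $\cB$-acyclic
and $h^0(\cB,\cF)\to h^0(\cB,\cG)$ is surjective.
\end{defn}

\begin{prop}\label{prop-key}
For every coherent sheaf $\cN$ on $\cX$ there are an adapted test sheaf $\cB$
and a map $\beta:\cB\to u_*\OO_U$ such that the image of the induced map
$\beta:h^0(\cB,\cN)\to\cN(U)$ generates $\cN(U)$ over $\OO(U)$.
\end{prop}

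The model is the complement $u:\mathbb A^d\to\PP^d$ of a hyperplane, for which
$u_*\OO$ is the union of the sheaves $\OO(n)$. We prove the proposition after
three lemmas, by the d\'evissage of \cite[III.3.1]{EGA}.

\begin{lem}\label{lem-serre}
If $\cL$ is coherent on $Z$, then $p_*(\cL(m))$ is an adapted test sheaf for
all large $m$.
\end{lem}

\begin{proof}
For large $m$ the higher direct images of $\cL(m)$ vanish, by Serre vanishing
on $Z\times_\cX U$. So we may use \eqref{eq-proj}. Put
$\cG'=\cL\otimes p^*\cG$. Only finitely many cohomology sheaves of
$\cL\Lt Lp^*\cG$ contribute to hypercohomology in degrees $\geq0$, and they
have projective support. Hence for large $m$ the group $h^i(p_*(\cL(m)),\cG)$
is zero for $i>0$ and equals $\Gamma(Z,\cG'(m))$ for $i=0$.

Put $K=\cL\Lt Lp^*\cF$. The images of the groups $H^0(Z,K(m))$ form a graded
submodule $\Gamma'$ of $\Gamma=\bigoplus_{m\geq0}\Gamma(Z,\cG'(m))$. The
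module $\Gamma$ is finite over the homogeneous coordinate ring of the ambient
projective space. Cover $Z$ by affine opens $Z_f$, with $f$ homogeneous of
positive degree. The map
\[
\varinjlim\nolimits_jH^0(Z,K(j\deg f))=H^0(Z_f,K)
=\Gamma(Z_f,\cL\otimes p^*\cF)\longrightarrow\Gamma(Z_f,\cG')
\]
is surjective. So $\Gamma'$ and $\Gamma$ define the same sheaf, and they agree
in large degrees.
\end{proof}

Call a finite $\OO(U)$-module $M$ \emph{good} if $u_*M$ is the union of a
chain $\cB_0\subset\cB_1\subset\cdots$ of adapted test sheaves such that
\begin{equation}\label{eq-colim}
\varinjlim h^i(\cB_n,\cN)=h^i(u_*M,\cN)
\quad\text{for all $i$ and all quasi-coherent $\cN$.}
\end{equation}
We have to require \eqref{eq-colim}, since $\cX$ may have infinite
cohomological dimension.

\begin{lem}\label{lem-prime}
For every prime $\fp\subset\OO(U)$, some nonzero torsion-free
$\OO(U)/\fp$-module is good.
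\end{lem}

\begin{proof}
Choose an integral closed subscheme $Y\subset Z\times_\cX U$ with image
$V(\fp)$ in $U$. Let $\cA$ be the direct image of $\OO_Y$ under the affine
morphism $Y\to Z$. Let $x_1,\dots,x_d$ generate the $A$-algebra $\OO(U)$.
Since $Y$ is finite over $Z\times_SU$, the sheaf $\cA$ is generated over
$\OO_Z[x_1,\dots,x_d]$ by a coherent subsheaf $\cL_0$. Put
$\cL_n=\sum_{|\alpha|\leq n}x^\alpha\cL_0$, so that $\cA=\bigcup\cL_n$.

We treat all the $\cL_n$ at once by means of the Rees module, as in
\cite[III.3.3]{EGA}. Let $A'=A[x_0,\dots,x_d]$ be a polynomial ring, with
$x_0$ acting by the inclusions $\cL_n\subset\cL_{n+1}$. Then $\bigoplus\cL_n$
is a coherent sheaf on $Z_{A'}$. Apply lemma~\ref{lem-serre} over $A'$ to this
sheaf and to $\cF_{A'}\to\cG_{A'}$. As $A'$ is flat over $A$, every direct
image and cohomology group in question is the direct sum over $n$ of the
corresponding one for $\cL_n$. So for all large $m$, and for all $n$
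simultaneously, $\cL_n(m)$ has no higher direct images and
$\cB_n=p_*(\cL_n(m))$ is an adapted test sheaf.

The union of the $\cB_n$ is $p_*(\cA(m))=u_*M$, where $M=\Gamma(Y,\OO(m))$.
Condition \eqref{eq-colim} follows from \eqref{eq-proj}. The module $M$ is
finite and torsion-free over $\OO(U)/\fp$, and it is nonzero for large $m$.
\end{proof}

\begin{lem}\label{lem-ext}
If $0\to M'\to M\to M''\to0$ is exact and $M'$, $M''$ are good, then $M$ is
good.
\end{lem}

\begin{proof}
The sequence stays exact after applying $u_*$. Let $(\cB'_n)$ and $(\cB''_n)$
be the given chains. We construct a chain of adapted test sheaves
$\cB_n\subset u_*M$ with exact sequences
\[
0\to\cB'_{a(n)}\to\cB_n\to\cB''_n\to0,\qquad a(0)<a(1)<\cdots.
\]
Its union is then $u_*M$, and \eqref{eq-colim} holds by the five lemma.

The sheaf $u_*M$ is the union of its coherent subsheaves \cite[15.4]{LMB}. So
some coherent $\cC\subset u_*M$ contains $\cB_{n-1}$ and has image $\cB''_n$
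(take $\cB_{-1}=0$). For large $a$ we have $\cC\cap u_*M'\subset\cB'_a$. Then
$\cB=\cC+\cB'_a$ is an extension of $\cB''_n$ by $\cB'_a$. Thus $\cB$ is a
test sheaf, and $\cG$ is $\cB$-acyclic.

By lemma~\ref{lem-bc}(1), there are finitely many elements of
$h^0(\cB''_n,\cF)$ whose images generate $h^0(\cB''_n,\cG)$. Their boundaries
in $h^1(\cB'_a,\cF)$ are compatible as $a$ grows. They vanish for large $a$,
because $\varinjlim_ah^1(\cB'_a,\cF)=0$ by \eqref{eq-colim} and
\eqref{eq-aff}. For such an $a$ these elements lift to $h^0(\cB,\cF)$, so that
$h^0(\cB,\cF)\to h^0(\cB''_n,\cG)$ is onto. The map
$h^0(\cB'_a,\cF)\to h^0(\cB'_a,\cG)$ is onto as well. Therefore
$h^0(\cB,\cF)\to h^0(\cB,\cG)$ is onto, and we take $\cB_n=\cB$.
\end{proof}

\begin{proof}[Proof of proposition~\ref{prop-key}]
Let $\mathcal S$ be the class of direct summands of good modules. It is closed
under extensions: add complementary summands and use lemma~\ref{lem-ext}. We
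claim that $\mathcal S$ contains every finite $\OO(U)$-module. It is enough to
treat the modules $\OO(U)/\fp$, and by noetherian induction we may assume the
claim for all larger primes. The good module of lemma~\ref{lem-prime} embeds
in some $(\OO(U)/\fp)^r$, $r\geq1$, with torsion cokernel. This cokernel lies
in $\mathcal S$ by induction. Hence $(\OO(U)/\fp)^r$ lies in $\mathcal S$, and
so does $\OO(U)/\fp$.

In particular $\OO(U)$ is a direct summand of a good module $M$. The
projection gives maps $\beta:\cB_n\to u_*\OO_U$, and
$\varinjlim h^0(\cB_n,\cN)\to\cN(U)$ is onto by \eqref{eq-colim} and
\eqref{eq-aff}. Take $\cB=\cB_n$ with $n$ large.
\end{proof}

\section{Vanishing loci and flattening}\label{sec-flat}

The next lemma is usually deduced from the representability of Hom functors
(\cite[III.7.7.8]{EGA}, \cite[theorem D]{HallB}). Here it follows at once from
proposition~\ref{prop-key}. The idea of testing on infinite products is taken
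from \cite{Hall,HallB}.

\begin{lem}\label{lem-zero}
Let $\cN$ and $\cG$ be coherent on $\cX_R$, with $\cG$ flat and of proper
support over $R$. Let $M$ be an $R$-module and $\phi:\cN\to\cG\otimes_RM$ a
homomorphism. There is a submodule $M_\phi\subset M$ such that, for every
$R$-linear map $\lambda:M\to M'$, one has $(1\otimes\lambda)\phi=0$ if and
only if $\lambda(M_\phi)=0$.
\end{lem}

\begin{proof}
Say that $\lambda$ \emph{kills} $\phi$ if $(1\otimes\lambda)\phi=0$. By
flatness this depends only on $\ker\lambda$. Let $(M_j)$ be the family of all
submodules for which $M\to M/M_j$ kills $\phi$. It suffices to show that
$M\to\prod M/M_j$ kills $\phi$, since we can then take $M_\phi=\bigcap M_j$.

Apply proposition~\ref{prop-key} over the base $R$ to the identity of $\cG$.
We get a test sheaf $\cB$ on $\cX_R$ for which $\cG$ is acyclic. Moreover a
map out of $\cN$ is zero as soon as it induces zero on $h^0(\cB,\cN)$. By
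lemma~\ref{lem-bc}(2), $\lambda$ kills $\phi$ if and only if
\[
h^0(\cB,\cN)\longrightarrow h^0(\cB,\cG)\otimes_RM'
\]
is zero. Tensoring with the finite module $h^0(\cB,\cG)$ commutes with
products, and the lemma follows.
\end{proof}

\begin{cor}\label{cor-diag}
The diagonal $Q\to Q\times_SQ$ is representable by closed immersions.
\end{cor}

\begin{proof}
Since $Q$ commutes with filtered colimits, it suffices to consider two
elements $\cF_R/\cN_1$ and $\cF_R/\cN_2$ of $Q(R)$. They agree over an
$R$-algebra $R'$ exactly when $R\to R'$ kills both $\cN_1\to\cF_R/\cN_2$ and
$\cN_2\to\cF_R/\cN_1$. Apply lemma~\ref{lem-zero} with $M=R$.
\end{proof}

We also need the local flattener of Raynaud and Gruson \cite[I.4.1.2]{RG} and
Hironaka \cite{Hi}. We include a proof. It is the henselian version of the
induction used by Adamus, Bierstone and Milman \cite{ABM}.

\begin{lem}\label{lem-local}
Let $(O,\fm)$ be a noetherian henselian local ring with infinite residue
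field. Let $O_d$ be the henselization of $O[x_1,\dots,x_d]$ at $(\fm,x)$, and
let $M$ be a finite $O_d$-module. Among the ideals $I\subset\fm$ such that
$M/IM$ is flat over $O/I$, there is a smallest one.
\end{lem}

\begin{proof}
We use induction on $d$. Choose $\alpha:O_d^r\to M$ whose reduction modulo
$\fm$ is bijective at the generic point of the domain $O_d/\fm O_d$. Then
$\alpha$ is injective modulo $\fm$, and $C=\coker\alpha$ is annihilated by
some $f\notin\fm O_d$. If $f$ is a unit, as it is when $d=0$, then $C=0$.
Otherwise make a linear change of variables so that $f(0,\dots,0,x_d)$ is
nonzero modulo $\fm$. By (H), $O_d/(f)$ is then finite over $O_{d-1}$, and so
is $C$. In either case there is a smallest ideal $J$ with $C/JC$ flat over
$O/J$.

By (F), $M/IM$ is flat if and only if $I\supset J$ and $\alpha$ is injective
modulo $I$. For $I\supset J$, flatness of $C/JC$ gives
$\alpha^{-1}(IM)=\alpha^{-1}(JM)+IO_d^r$. So injectivity modulo $I$ means that
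$\alpha^{-1}(JM)\subset IO_d^r$. The $(x)$-adic completion $O_d\to O[[x]]$ is
faithfully flat. Hence this inclusion says that $I$ contains all Taylor
coefficients of the elements of $\alpha^{-1}(JM)$. These coefficients and $J$
generate the required ideal.
\end{proof}

In the next statement, \'etale neighborhoods may enlarge the residue field.

\begin{prop}\label{prop-flat}
Let $t$ be a closed point of $T=\Spec R$, and let $\cC$ be a coherent sheaf on
$\cX_T$ whose fiber $\cC_t$ has proper support. After replacing $(T,t)$ by an
affine \'etale neighborhood, the following hold.
\begin{enumerate}
\item $\cC=\cC'\oplus\cC''$, where the summands have disjoint supports, the
support of $\cC'$ is proper over $T$, and $\cC''_t=0$.
\item There is an ideal $J\subset R$ vanishing at $t$ such that $\cC'/J\cC'$
is flat over $R/J$.
\item If $D$ is an $R$-algebra such that $JD$ is nilpotent and
$\cC'\otimes_RD$ is $D$-flat, then $JD=0$.
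\end{enumerate}
\end{prop}

\begin{proof}
Let $O$ be the strict henselization of $T$ at $t$. Its residue field is the
algebraic closure of a finite field.

(1) Let $Y\subset Z_T$ be the inverse image of the support of $\cC$, and let
$\overline Y$ be a projective closure of $Y_O$. The closed fiber of $Y_O$ is
proper, so it is open and closed in the closed fiber of $\overline Y$. By (H)
it is the closed fiber of an open and closed $Y'\subset\overline Y$. The
closed set $Y'\setminus Y_O$ has empty closed fiber, so $Y'\subset Y_O$. After
passing to an \'etale neighborhood we thus have $Y=Y'\sqcup Y''$, with $Y'$
proper over $T$ and $Y''_t$ empty. The closed sets $p(Y')$ and $p(Y'')$ cover
the support of $\cC$, and the first is proper over $T$. Their intersection is
proper with empty fiber at $t$, so it becomes empty when we shrink $T$.

(2) Embed $U$ in an affine space $\mathbb A^d$. At a closed point of the
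closed fiber of $U_O$, the henselized stalk of $\cC'$ is a finite
$O_d$-module, after a translation. Let $J_O\subset O$ be the sum, over all
such points, of the ideals given by lemma~\ref{lem-local}. For a proper ideal
$I\subset O$, the non-flat locus of $\cC'\otimes O/I$ is closed and proper
over $O$. If it is nonempty, it contains the image of one of these points.
Therefore
\begin{equation}\label{eq-min}
\cC'\otimes_RO/I\text{ is flat over }O/I\iff I\supset J_O.
\end{equation}
After passing to an \'etale neighborhood, $J_O=JO$ for an ideal $J\subset R$.
Then $\cG=\cC'/J\cC'$ is flat over $R/J$ along the fiber at $t$. By
properness it is flat everywhere once we shrink $T$.

(3) Let $\cN$ be the kernel of the multiplication map
$\cG\otimes J/J^2\to\cC'/J^2\cC'$. Apply lemma~\ref{lem-zero} over $R/J$ to
the inclusion $\phi:\cN\to\cG\otimes J/J^2$, and write $M_\phi=J'/J^2$. The
kernel of $\cG\otimes J/J'\to\cC'/J'\cC'$ is the image of $\cN$, which is
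zero. By (F), $\cC'/J'\cC'$ is flat over $R/J'$. So $J'O=JO$ by
\eqref{eq-min}, and after shrinking $T$ we have $J'=J$.

Now let $D$ be as in (3) and put $I=JD$. Since $I$ is nilpotent, we may divide
by $I^2$ and assume $I^2=0$. By flatness,
$\cG\otimes_{R/J}I=\cC'\otimes_RI\to\cC'\otimes_RD$ is injective. The sheaf
$\cN$ maps to zero in $\cC'\otimes_RD$. So $J/J^2\to I$ kills $\phi$, and
therefore $I=J'D=0$.
\end{proof}

\section{\'Etale charts}\label{sec-chart}

By corollary~\ref{cor-diag}, every morphism from a scheme to $Q$ is
representable by schemes. So it makes sense to ask that it be \'etale.

\begin{prop}\label{prop-chart}
Let $k$ be a finite field over $A$ and let $q\in Q(k)$. There are an affine
scheme $W$ of finite type over $S$ and an \'etale morphism $W\to Q$ whose
fiber over $q$ is nonempty.
\end{prop}

\begin{proof}
The image of $A$ in $k$ is a field over which $k$ is separable. So after an
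\'etale base change on $S$ we may assume that $A\to k$ is surjective. Then $q$
is given by an exact sequence $0\to\cN\to\cF\to\cG_0\to0$ of coherent sheaves
on $\cX$.

\medskip
\noindent\emph{Equations of bounded degree.}
Take $\cB$ and $\beta$ as in proposition~\ref{prop-key} for this sequence.
Choose $e_1,\dots,e_a\in h^0(\cB,\cF)$ which come from $h^0(\cB,\cN)$ and for
which the $\beta(e_i)$ generate $\cN(U)$. Extend them to a list
$e_1,\dots,e_r$ whose images generate the $A$-module $h^0(\cB,\cG_0)$. Each
$e_j$ gives a global section of $\cB\otimes\cF$, and hence a map
\[
\epsilon_j:\cB^\vee=\mathcal{H}om(\cB,\OO_\cX)\longrightarrow\cF.
\]
For $i\leq a$, the image of $\epsilon_i$ lies in $\cN$. The adjoint
$u^*\cB\to\OO_U$ of $\beta$ is a section of $\cB^\vee$ over $U$, and
$\epsilon_i$ sends it to $\beta(e_i)$. So the images of
$\epsilon_1,\dots,\epsilon_a$ together generate $\cN$.

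Let $\EE$ be the affine space over $S$ of $a\times r$ matrices. For
$s\in\EE(R)$ let
\[
\phi_s:(\cB^\vee)_R^{\oplus a}\longrightarrow\cF_R
\]
be the map with $i$-th component $\sum_js_{ij}\epsilon_j$. The matrix
$s_0=(\delta_{ij})\in\EE(k)$ satisfies $\coker\phi_{s_0}=\cG_0$. For
$\xi=(\cF_R\to\cG)\in Q(R)$ define two submodules of $\EE(R)$:
\begin{align*}
L(\xi)&=\{s:\text{ the composite of $\phi_s$ with $\cF_R\to\cG$ is zero}\},\\
H(\xi)&=\{s:\ \textstyle\sum_js_{ij}e_j=0\text{ in }h^0(\cB,\cG)
\text{ for all }i\}.
\end{align*}
Both are functorial in $R$. We have $H(\xi)\subset L(\xi)$ and $s_0\in H(q)$.

Call $\xi$ \emph{admissible} if $\cG$ is $\cB$-acyclic and the $e_j$ generate
$h^0(\cB,\cG)$ over $R$. The point $q$ is admissible. By lemma~\ref{lem-bc}
and Nakayama's lemma, admissibility is preserved by base change, and it
spreads from a closed point to a neighborhood. For admissible $\xi$, the
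sequence $H(\xi)\to\EE(R)\to h^0(\cB,\cG)^a\to0$ is exact. Tensoring it with
$R/I$ and using lemma~\ref{lem-bc}(2), we find that
\begin{equation}\label{eq-lift}
H(\xi)\to H(\xi|_{R/I})\text{ is surjective for every ideal }I\subset R.
\end{equation}

\medskip
\noindent\emph{The scheme $V$.}
Apply proposition~\ref{prop-flat} at $s_0$ to the cokernel $\cC$ of the
universal map $\phi_s$ on $\cX_\EE$. We obtain an \'etale morphism $T\to\EE$,
a closed subscheme $V=V(J)\subset T$, and a closed point $v_0\in V$ over
$s_0$. There are two morphisms
\[
s:V\to\EE,\qquad g:V\to Q.
\]
The first is the projection, which is unramified. The second is given by the
quotient $\cF_V\to\cC'_V$. We have $s\in L(g)$, and $g(v_0)$ is the pullback
of $q$. After shrinking $T$, we may assume that $g$ is admissible.

By a \emph{lifting problem} we mean a surjection $R'\to R$ of local
$A$-algebras of finite cardinality, a point $v\in V(R)$, and a lift
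$\xi'=(\cF_{R'}\to\cG')\in Q(R')$ of $g(v)$. Its set of \emph{solutions} is
\[
\Sigma=\{v'\in V(R'):\ v'|_R=v,\ g(v')=\xi'\}.
\]
We claim that
\begin{equation}\label{eq-sol}
s\text{ maps }\Sigma\text{ bijectively onto the fiber of }
L(\xi')\to L(g(v))\text{ over }s(v).
\end{equation}
Indeed, let $s'$ belong to this fiber. As $T\to\EE$ is \'etale, there is a
unique $v'\in T(R')$ which lifts $v$ and lies over $s'$. Since
$s'\in L(\xi')$, the sheaf $\cG'$ is a quotient of
$\coker\phi_{s'}=\cC'_{v'}\oplus\cC''_{v'}$. Its support equals that of
$\cC'_{v'}$, because this holds over $R$. So $\cG'$ is a quotient of
$\cC'_{v'}$. The surjection $\cC'_{v'}\to\cG'$ has flat target and is
bijective modulo a nilpotent ideal, so it is bijective. Thus $\cC'_{v'}$ is
flat, and $v'\in V(R')$ by proposition~\ref{prop-flat}(3). We also have
$g(v')=\xi'$. This proves \eqref{eq-sol}.

\medskip
\noindent\emph{The fixed locus.}
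By corollary~\ref{cor-diag}, $V_q=V\times_Q\Spec k$ is a closed subscheme of
the affine scheme $V$. It contains $v_0$. The constant matrix $s_0$ belongs to
$H(g|_{V_q})$, so by \eqref{eq-lift} it extends to some $\sigma\in H(g)$. Put
\[
\theta=s-\sigma:V\to\EE,\qquad W=\theta^{-1}(0).
\]
Then $\theta\in L(g)$ and $v_0\in W$.

Let $D\subset V\times_SV$ be the closed subscheme of pairs on which both $g$
and $\theta$ agree. On $V_q$ we have $\theta=s-s_0$. So the fiber of the first
projection $D\to V$ over $v_0$ is $(V_q\cap s^{-1}(s_0))\otimes_kk(v_0)$,
which is unramified over $k(v_0)$. After shrinking $V$ about $v_0$, this
projection is unramified along the whole diagonal. The diagonal, being a
section, is then an open subscheme of $D$. Two solutions of a lifting problem
with the same value of $\theta$ give a morphism $\Spec R'\to D$ whose closed
point lies on the diagonal. They are therefore equal. In other words,
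\begin{equation}\label{eq-inj}
\theta\text{ is injective on }\Sigma\text{, for every lifting problem.}
\end{equation}

\medskip
\noindent\emph{Counting solutions.}
Consider a lifting problem with $v\in W(R)$, and let $K$ be the kernel of
$L(\xi')\to L(g(v))$. It is a finite group. The family $\xi'$ is admissible,
because its closed fiber is. So by \eqref{eq-lift} the element
\[
s(v)=\sigma(v)\in H(g(v))
\]
lifts to $H(\xi')\subset L(\xi')$. By \eqref{eq-sol}, $\Sigma$ is in bijection
with a coset of $K$, and so $|\Sigma|=|K|$.

On the other hand $\theta$ maps $\Sigma$ into $K$, since $\theta\in L(g)$ and
$\theta(v)=0$. This map is injective by \eqref{eq-inj}, and hence bijective.
So exactly one solution $v'$ satisfies $\theta(v')=0$. That is, exactly one
solution lies in $W(R')$.

Now let $Y\to Q$ be a morphism from an affine scheme of finite type over $S$.
We have shown that the morphism of finite type $W\times_QY\to Y$ has the
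unique lifting property for surjections of Artin local rings with finite
residue field. It is therefore \'etale at every closed point
\cite[IV.17.14.2]{EGA}, and so it is \'etale. Every morphism from an affine
scheme to $Q$ factors through such a $Y$. Hence $W\to Q$ is \'etale. Its fiber
over $q$ contains $v_0$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-main}]
Make the reductions of section~\ref{sec-test}. Let $W$ be the disjoint union
of the charts of proposition~\ref{prop-chart}, taken over all points of $Q$
with values in finite fields. Then $W\to Q$ is representable and \'etale. For
an affine scheme $Y$ of finite type over $S$ and a morphism $Y\to Q$, the
image of $W\times_QY\to Y$ is open and contains every closed point. So
$W\to Q$ is surjective. Thus $Q$ is an algebraic space locally of finite
presentation over $S$. It is separated by corollary~\ref{cor-diag}.

For the last assertion we return to an arbitrary $S$ and use Grothendieck's
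argument, as in \cite{OS}. Let $O$ be a valuation ring over $S$ with fraction
field $K$, and let $\cF_K\to\cG_K$ be an element of $Q(K)$. Write
$j:\cX_K\to\cX_O$ for the inclusion, and let $\cG$ be the image of
$\cF_O\to j_*\cG_K$. It restricts to $\cG_K$. It is torsion-free over $O$, and
hence flat. It is of finite type, and its support is closed in that of
$\cF_O$, hence proper. It is of finite presentation: this is clear when $O$ is
discrete, and in general it follows from flatness \cite[053E]{SP}. So $\cG$
gives an extension in $Q(O)$. The extension is unique because $Q$ is separated
over $S$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABM} J.~Adamus, E.~Bierstone and P.~D.~Milman, \emph{An inductive
analytic criterion for flatness}, arXiv:1101.1938.

\bibitem{Artin} M.~Artin, \emph{Algebraization of formal moduli I}, in Global
Analysis, Univ. Tokyo Press, 1969, 21--71.

\bibitem{FGA} A.~Grothendieck, \emph{Techniques de construction et
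th\'eor\`emes d'existence en g\'eom\'etrie alg\'ebrique IV: les sch\'emas de
Hilbert}, S\'eminaire Bourbaki, exp.~221, 1961.

\bibitem{EGA} A.~Grothendieck and J.~Dieudonn\'e, \emph{\'El\'ements de
g\'eom\'etrie alg\'ebrique}, Publ. Math. IH\'ES, 1960--1967.

\bibitem{HallB} J.~Hall, \emph{Cohomology and base change for algebraic
stacks}, Math. Z. 278 (2014), 401--429.

\bibitem{Hall} J.~Hall, \emph{Openness of versality via coherent functors},
J. Reine Angew. Math. 722 (2017), 137--182; arXiv:1206.4182.

\bibitem{Hi} H.~Hironaka, \emph{Flattening theorem in complex-analytic
geometry}, Amer. J. Math. 97 (1975), 503--547.

\bibitem{LMB} G.~Laumon and L.~Moret-Bailly, \emph{Champs alg\'ebriques},
Springer, 2000.

\bibitem{Li} M.~Lieblich, \emph{Remarks on the stack of coherent algebras},
Int. Math. Res. Not. (2006); arXiv:math/0603034.

\bibitem{Mat} H.~Matsumura, \emph{Commutative ring theory}, Cambridge Univ.
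Press, 1986.

\bibitem{Ol} M.~Olsson, \emph{On proper coverings of Artin stacks}, Adv. Math.
198 (2005), 93--106.

\bibitem{OS} M.~Olsson and J.~Starr, \emph{Quot functors for Deligne-Mumford
stacks}, Comm. Algebra 31 (2003), 4069--4096; arXiv:math/0204307.

\bibitem{RG} M.~Raynaud and L.~Gruson, \emph{Crit\`eres de platitude et de
projectivit\'e}, Invent. Math. 13 (1971), 1--89.

\bibitem{RyH} D.~Rydh, \emph{Representability of Hilbert schemes and Hilbert
stacks of points}, arXiv:0802.3807.

\bibitem{RyN} D.~Rydh, \emph{Noetherian approximation of algebraic spaces and
stacks}, J. Algebra 422 (2015), 105--147.

\bibitem{Sk} R.~M.~Skjelnes, \emph{Weil restriction and the Quot scheme},
arXiv:1111.4814.

\bibitem{SP} The Stacks Project Authors, \emph{The Stacks Project},
\texttt{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
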